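\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\innp}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vl}{\boldsymbol{\lambda}}
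\newcommand{\vb}{\boldsymbol{\beta}}

\title{The Exact Cost of Swap Steps\\ in Pairwise Frank-Wolfe Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case complexity of the Pairwise Frank-Wolfe algorithm. Its swap steps can make arbitrarily little progress, and the standard bound on their number is factorial in the number of vertices. Blended and corrective variants exclude such steps by design. We prove that swap steps exactly square the complexity. On smooth convex problems, the unmodified algorithm reaches accuracy $\varepsilon$ in $\cO((LD^2/\varepsilon)^2)$ iterations, independently of the dimension. On strongly convex problems over polytopes with condition number $\kappa$, it needs $\cO(\kappa^2\log^2(1/\varepsilon))$ iterations. An explicit projection problem over a simplex shows that neither square can be improved, whatever the tie-breaking rule. Corrective Frank-Wolfe methods are therefore quadratically faster in the worst case. Finally, we prove polynomial iteration bounds and a global linear rate for Sequential Minimal Optimization, both with the maximal violating pair and with the second-order selection rule of LIBSVM.
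\end{abstract}

\section{Introduction}

We study problems of the form
$$
\min_{\vx\in\X} f(\vx),\qquad \X=\conv(\A),
$$
where $f$ is convex and smooth and $\A$ is a compact set of atoms. Frank-Wolfe (FW) methods \citep{frank56} query a Linear Minimization Oracle (LMO) for $\A$ and store the iterate as a convex combination of an \emph{active set} of atoms. The most direct use of this set is to move weight from its worst atom to the atom returned by the LMO. This is the \emph{Pairwise Frank-Wolfe} (PFW) algorithm of \citet{lacoste15}, which goes back to \citet{mitchell74}. Over the probability simplex, it is also an instance of \emph{Sequential Minimal Optimization} (SMO), the standard method for training kernel support vector machines \citep{platt99,keerthi01}.

The analysis of PFW has a well-known gap. If the worst atom carries little weight, all of that weight may move to a new atom. Such a \emph{swap step} neither guarantees progress nor shrinks the active set. \citet{lacoste15} bound the number of swap steps between two productive steps by $3|\A|!$. This gives no rate when $\A$ is infinite, and no polynomial bound even on a simplex.

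Later algorithms were built to avoid the problem. Blended Pairwise Conditional Gradients (BPCG) \citep{tsuji22} allows pairwise steps only inside the active set. The Corrective Frank-Wolfe (CFW) framework of \citet{halbey25} generalizes it by requiring every corrective step to make sufficient progress or to shrink the active set. All instances of CFW satisfy $f(\vx_T)-f^*\le 4LD^2/T$ and converge linearly for strongly convex objectives over polytopes. PFW appears in the experiments of \citet{halbey25}, but their theory does not cover it. The known bounds leave open whether excluding swap steps is necessary: PFW could be as fast as CFW, or exponentially slower.

We show that PFW is polynomial, and that in the worst case it is exactly quadratically slower than CFW. Table~\ref{tab:results} summarizes the bounds.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
& Convex, accuracy $\varepsilon$ & Strongly convex, constant-factor decrease\\
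\midrule
CFW, BPCG & $\cO(R)$ & $\cO(\kappa)$\\
PFW, previous bound & $\cO(m!\,R)$ & $\cO(m!\,\kappa)$\\
PFW, this paper & $\Theta(R\min\{m,R\})$ & $\Theta(\kappa\min\{m,\kappa\})$\\
\bottomrule
\end{tabular}
\caption{Worst-case number of iterations with $m$ atoms, $R=LD^2/\varepsilon$, and condition number $\kappa$.}
\label{tab:results}
\end{table}

\subsection*{Related work}

The factorial bound reappears in the analysis of PFW with backtracking \citep{pedregosa20}, and \citet{tsuji22} discuss how it prevents an extension to infinite dimensions. Besides BPCG and CFW, swap steps are avoided by the decomposition-invariant method of \citet{garber16} on structured polytopes. They are also avoided by the short step chain of \citet{rinaldi23}, which performs several steps with a frozen gradient. These methods all change the algorithm. For Wolfe's Minimum-Norm Point method, exponential lower bounds on exact termination are known \citep{deloera20,disser26}. We know of no earlier example in which swap steps worsen the order of complexity of PFW.

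For SMO, the classical results are asymptotic convergence and finite termination \citep{lin01,keerthi02,takahashi05}. An asymptotic linear rate holds under positive definiteness and non-degeneracy \citep{chen06,fan05}. Polynomial bounds were proved for different, specially designed selection rules \citep{hush03,list07}. \citet{ramesh23} point out that the maximal violating pair does not guarantee progress in a single iteration under bound constraints, and they analyze alternatives.

Our upper bounds count steps while the gradient is nearly constant. This idea appears in qualitative form in the convergence proof of \citet{lin01}, and it is built into the algorithm of \citet{rinaldi23}. We make it quantitative for the unmodified methods.

\subsection*{Contributions}

\paragraph{Polynomial convergence of PFW}
We prove that PFW converges at the rate $\cO(LD^2/\sqrt T)$ for every compact set of atoms. On polytopes, we replace the factor $3|\A|!$ in the linear rate by the size of the active set.

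\paragraph{Matching lower bounds}
We construct a simplex on which PFW attains these bounds while projecting a point. The run starts at a vertex, uses exact line search, and is slow under every tie-breaking rule. The construction is tight simultaneously in the accuracy, the number of vertices, and the condition number.

\paragraph{Polynomial convergence of SMO}
We prove polynomial iteration bounds for the maximal violating pair and for the default selection rule of LIBSVM \citep{fan05,chang11}. They hold from the first iteration and for every positive semidefinite kernel. To our knowledge, they are the first such bounds for these two rules.

\subsection*{Preliminaries}

Let $\A$ be a compact subset of a Hilbert space, and let $D$ be its diameter. We assume that $f$ is convex and \emph{$L$-smooth}, meaning that $\nabla f$ is $L$-Lipschitz on $\X$. We write $f^*=\inf_\X f$ and $h_t=f(\vx_t)-f^*$.

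If $\X$ is a polytope with vertex set $\A$, we denote its pyramidal width by $\delta$. By \citet{pena19}, $\delta$ is the smallest distance between a nonempty proper face and the convex hull of the vertices outside that face. If $f$ is also $\mu$-strongly convex, the \emph{condition number} is
$$
\kappa=\frac{LD^2}{\mu\delta^2}\ge 1 .
$$

\section{Pairwise Frank-Wolfe}

Algorithm~\ref{alg:pfw} states the method. The iterate is $\vx_t=\sum_{\vv\in S_t}\lambda_\vv\vv$ with positive weights. The step size is given either by exact line search on $[0,\lambda_{\va_t}]$ or by the short step
$$
\gamma_t=\min\Big\{\lambda_{\va_t},\ \frac{g_t}{L\norm{\vv_t-\va_t}^2}\Big\}.
$$

\begin{algorithm}[h]
\caption{Pairwise Frank-Wolfe (PFW)}\label{alg:pfw}
\begin{algorithmic}[1]
\Require convex smooth function $f$, starting atom $\vx_0\in\A$
\State $S_0\gets\{\vx_0\}$, $\lambda_{\vx_0}\gets1$
\For{$t=0,1,\dots$}
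\State $\va_t\gets\argmax_{\vv\in S_t}\innp{\nabla f(\vx_t),\vv}$ \Comment{away atom}
\State $\vv_t\gets\argmin_{\vv\in\A}\innp{\nabla f(\vx_t),\vv}$ \Comment{FW atom}
\State $g_t\gets\innp{\nabla f(\vx_t),\va_t-\vv_t}$, and stop if $g_t=0$ \Comment{pairwise gap}
\State choose $\gamma_t\in[0,\lambda_{\va_t}]$ and move weight $\gamma_t$ from $\va_t$ to $\vv_t$
\State $\vx_{t+1}\gets\vx_t+\gamma_t(\vv_t-\va_t)$, $S_{t+1}\gets\{\vv:\lambda_\vv>0\}$
\EndFor
\end{algorithmic}
\end{algorithm}

A step is \emph{clipped} if $\gamma_t=\lambda_{\va_t}$, and \emph{interior} otherwise. A swap step is a clipped step with $\vv_t\notin S_t$. Only interior steps can enlarge the active set, and they add at most one atom.

\subsection{Convergence analysis}

A swap step places weight on the best atom. That atom cannot become the away atom until the gradient has changed by an amount comparable to the gap, and such a change requires moving a substantial amount of weight. We therefore group the iterations into \emph{rounds}. A round that starts at iteration $t$ ends after its first interior step or after $|S_t|$ steps, whichever comes first. The next lemma shows that a round plays the role of a descent step in CFW.

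\begin{lemma}\label{lem:round}
Let a round lead from $\vx_t$ to $\vx_{t'}$, and let $g=\min_{t\le k\le t'}g_k$. Then
$$
f(\vx_t)-f(\vx_{t'})\ge\frac{g^2}{4LD^2}
\qquad\text{and}\qquad |S_{t'}|\le|S_t|+1 .
$$
\end{lemma}

\begin{theorem}\label{thm:upper}
Let $f$ be convex and $L$-smooth. Run Algorithm~\ref{alg:pfw} with either step size and any tie-breaking rule, and let $s=\max_{t\le T}|S_t|\le|\A|$. Then, for $T\ge1$,
\begin{equation}\label{eq:sublinear}
h_T\le 8LD^2\min\Big\{\frac1{\sqrt{2T}},\ \frac sT\Big\}.
\end{equation}
If additionally $f$ is $\mu$-strongly convex and $\X$ is a polytope with vertex set $\A$, then
\begin{equation}\label{eq:linear}
h_T\le h_0\exp\Big(-\frac1{3\kappa}\max\Big\{\sqrt{2T}-2,\ \frac Ts-1\Big\}\Big).
\end{equation}
\end{theorem}

Both proofs are given in Appendix~\ref{app:upper}.

\begin{remark}
The proofs remain valid if the iterate is rewritten between iterations as a convex combination of a subset of the active set. In $\R^d$, Carath\'eodory reduction thus gives $s\le d+1$, and \eqref{eq:linear} becomes a linear rate with $\cO(d\kappa)$ iterations per constant factor.
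\end{remark}

\subsection{Matching lower bounds}

Theorem~\ref{thm:upper} allows linearly many swap steps for each productive step. Our main result shows that this really happens.

\begin{theorem}\label{thm:lower}
Let $n\ge1$ and $N\ge2n$ be integers, and set $K=10^5N$. There are a simplex $\X\subset\R^{2n+5}$ with $2n+6$ vertices, a vertex $\vx_0$, and a point $\vy$ such that
$$
D^2\le65,\qquad \delta^2\ge\frac1{400K},
$$
and the following holds for $f(\vx)=\frac12\norm{\vx-\vy}^2$. With either step size and any tie-breaking rule, Algorithm~\ref{alg:pfw} satisfies
$$
h_t\ge\frac4K\ge\frac{h_0}5\qquad\text{for all } t\le\frac{nN}2 .
$$
\end{theorem}

The construction has two parts. Four vertices produce a zigzag that lasts for $N$ cycles and makes all the significant progress. The other vertices form two groups. The zigzag makes each group alternately the best and the worst, so a small amount of weight is carried back and forth between them. In each of the first $n$ cycles, line search leaves a tiny part of this weight behind on a separate vertex. Once one group is full, the order in which its vertices are selected changes. From then on, all $n$ tiny weights are carried across one at a time, twice per cycle. The proof is given in Appendix~\ref{app:lower}.

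\begin{corollary}\label{cor:tight}
Consider instances with at most $m\ge8$ atoms, where $m=\infty$ is allowed. There is an absolute constant $R_0$ such that the following holds for $R\ge R_0$.
\begin{enumerate}
\item[(i)] Over instances with $LD^2/\varepsilon\le R$, the worst-case number of PFW iterations needed to reach $h_t\le\varepsilon$ is $\Theta(R\min\{m,R\})$.
\item[(ii)] Over strongly convex instances on polytopes with $\kappa\le R$, the worst-case number of PFW iterations needed to reach $h_t\le h_0/6$ is $\Theta(R\min\{m,R\})$.
\end{enumerate}
\end{corollary}

In particular, the dimension-free worst-case rate of PFW is $\Theta(LD^2/\sqrt T)$. On the simplex with $N=2n$, PFW needs more than $n^2$ LMO calls to go below the error $4/K$. Every instance of CFW needs only $\cO(n)$, by \citet[Theorem~2]{halbey25}.

\section{Polynomial bounds for Sequential Minimal Optimization}

We now consider the quadratic program
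\begin{equation}\label{eq:qp}
\min_{\vb\in\R^m}\ f(\vb)=\tfrac12\vb^\top\mathbf M\vb+\mathbf p^\top\vb
\quad\text{s.t.}\quad \textstyle\sum_i\beta_i=c,\quad \ell_i\le\beta_i\le u_i,
\end{equation}
where $\mathbf M$ is positive semidefinite and the bounds are finite. The dual of a support vector machine with labels $y_i=\pm1$, kernel matrix $\mathbf M$, and multipliers $\alpha_i\in[0,C]$ has this form. One takes $\beta_i=-y_i\alpha_i$, $p_i=y_i$, and $c=0$.

Let $G=\nabla f(\vb)$. The \emph{violation} at $\vb$ is
$$
g=\max_{i:\,\beta_i>\ell_i}G_i-\min_{j:\,\beta_j<u_j}G_j .
$$
SMO stops once $g<\varepsilon$. Let $q_{ij}=M_{ii}+M_{jj}-2M_{ij}$. As in LIBSVM, set $\bar q_{ij}=q_{ij}$ if $q_{ij}>0$, and let $\bar q_{ij}$ be a fixed positive constant otherwise.

An iteration chooses a \emph{donor} $i\in\argmax\{G_i:\beta_i>\ell_i\}$. It then chooses a \emph{receiver} $j$ with $\beta_j<u_j$ and $G_j<G_i$ by one of two rules:
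\begin{itemize}
\item the \emph{maximal violating pair} maximizes $G_i-G_j$ \citep{keerthi01};
\item the \emph{second-order rule} maximizes $(G_i-G_j)^2/\bar q_{ij}$ \citep{fan05}.
\end{itemize}
Finally, it moves the amount
$$
\gamma=\min\Big\{\frac{G_i-G_j}{\bar q_{ij}},\ \beta_i-\ell_i,\ u_j-\beta_j\Big\}
$$
from $\beta_i$ to $\beta_j$. With the second-order rule, this is the LIBSVM solver without its shrinking heuristic.

Two new difficulties arise. Steps can be clipped at both bounds, and the second-order rule may choose a pair for which $G_i-G_j$ is arbitrarily small compared with $g$. The argument of Lemma~\ref{lem:round} can still be adapted. Let $\Delta^2=\max_{i\ne j}\bar q_{ij}$, and let $B$ be half the $\ell_1$-diameter of the feasible set.

\begin{theorem}\label{thm:smo}
Run SMO on \eqref{eq:qp} from any feasible point, with either rule. Any $2m+1$ consecutive iterations with violations at least $g>0$ decrease $f$ by at least $g^2/(2\Delta^2)$. Consequently:
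\begin{enumerate}
\item[(i)] The violation falls below $\varepsilon$ within $(2m+1)(2\Delta^2h_0/\varepsilon^2+1)$ iterations.
\item[(ii)] For $\varepsilon<h_0$, we have $h_T\le\varepsilon$ once $T\ge(2m+1)\big(4\Delta^2B^2/\varepsilon+\log_2(h_0/\varepsilon)+2\big)$.
\item[(iii)] Suppose that $f(\vb)-f^*\ge\frac\mu2\dist_1(\vb,\X^*)^2$ for all feasible $\vb$, where $\dist_1(\cdot,\X^*)$ is the $\ell_1$-distance to the optimal set. Then
$$h_T\le h_0\,(1+\mu/\Delta^2)^{-\lfloor T/(2m+1)\rfloor}.$$
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:smo}. The growth condition in (iii) holds with some $\mu>0$ for every convex quadratic function on a polytope \citep{beck17}, so SMO always converges linearly from the start. For a support vector machine started at $\boldsymbol\alpha=0$, we have $h_0\le mC$. The solver therefore stops after $\cO(m+m^2C\Delta^2/\varepsilon^2)$ iterations.

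\begin{remark}
Write the instance of Theorem~\ref{thm:lower} in barycentric coordinates. It is then of the form \eqref{eq:qp}, and PFW is SMO with the maximal violating pair. The instance has $m=2n+6$, $B=1$, $\Delta^2\le65$, and $h_0\le20/K$. By \eqref{eq:conditioning} below, we may take $\mu=1/(1600K)$. The violation and the primal gap both stay at least $4/K$ for $\Omega(mK)$ iterations. Hence the factor $m$ is necessary in each of (i)--(iii) for this rule.
\end{remark}

\section{Conclusion}

Swap steps square the worst-case complexity of Pairwise Frank-Wolfe, and they cost no more than that. The restriction that blended and corrective methods place on their steps thus yields a real quadratic gain, while the original method and the standard SMO solvers are nevertheless polynomial. Two questions remain. Our lower bound in the strongly convex case concerns a constant-factor decrease, so it does not show that the factor $\log^2(1/\varepsilon)$ resulting from \eqref{eq:linear} is necessary. We also do not know whether Theorem~\ref{thm:smo} is tight for the second-order rule.

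\appendix

\section{Proofs for Pairwise Frank-Wolfe}\label{app:upper}

Write $\Gamma=LD^2$. Convexity gives $h_t\le g_t$, so we may assume that the algorithm has not stopped. We first recall the geometric inequality behind linear convergence.

\begin{lemma}[\citealp{lacoste15}]\label{lem:geometric}
If $f$ is $\mu$-strongly convex and $\X$ is a polytope with pyramidal width $\delta$, then $g_t^2\ge2\mu\delta^2h_t$.
\end{lemma}

Both step sizes satisfy
\begin{equation}\label{eq:step}
f(\vx_t)-f(\vx_{t+1})\ge\frac{g_t}2\min\Big\{\gamma_t,\frac{g_t}\Gamma\Big\},
\qquad
\gamma_t\ge\frac{g_t}{\Gamma}\ \text{ if the step is interior.}
\end{equation}
For the short step, smoothness gives a decrease of at least $\gamma_tg_t/2$, and the second claim follows from the definition. For exact line search, compare with the feasible step size $\min\{\gamma_t,g_t/\Gamma\}$ to obtain the first claim. At an interior minimizer, the directional derivative has risen from $-g_t$ to $0$. It is $\Gamma$-Lipschitz, which gives the second claim.

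\begin{proof}[Proof of Lemma~\ref{lem:round}]
A round contains at most one interior step, so $|S_{t'}|\le|S_t|+1$. If it contains one, then \eqref{eq:step} gives a decrease of at least $g^2/(2\Gamma)$.

Otherwise, the round consists of $|S_t|$ clipped steps. Let $W=\sum_{k=t}^{t'-1}\gamma_k$. We claim that $W\ge g/(2\Gamma)$. Suppose not. For $t\le k\le t'$ we have $\norm{\vx_k-\vx_t}\le WD$, and therefore
$$
\big|\innp{\nabla f(\vx_k)-\nabla f(\vx_t),\vu-\vu'}\big|\le\Gamma W<g/2
\qquad\text{for all }\vu,\vu'\in\A .
$$
Define $\phi(\vu)=\innp{\nabla f(\vx_t),\vu-\vv_t}$, which is non-negative on $\A$. For $t\le k\le t'$, we obtain
\begin{align*}
\phi(\vv_k)&<\innp{\nabla f(\vx_k),\vv_k-\vv_t}+g/2\le g/2,\\
\phi(\va_k)&\ge\phi(\va_k)-\phi(\vv_k)>g_k-g/2\ge g/2 .
\end{align*}
Hence none of $\va_t,\dots,\va_{t'}$ is inserted during the round, and all of them belong to $S_t$. Each step removes its away atom, so these atoms are distinct. There are $|S_t|+1$ of them, a contradiction.

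The claim and \eqref{eq:step} now give
$$
f(\vx_t)-f(\vx_{t'})\ge\frac g2\sum_{k=t}^{t'-1}\min\Big\{\gamma_k,\frac g\Gamma\Big\}
\ge\frac g2\min\Big\{W,\frac g\Gamma\Big\}\ge\frac{g^2}{4\Gamma}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H_j$ be the primal gap after $j$ rounds, and let $r$ be the number of rounds completed in $T$ iterations. Then $h_T\le H_r$. The first round is a single step, so $r\ge1$. By Lemma~\ref{lem:round}, the $j$-th round has at most $j$ steps. Each of the first $r+1$ rounds also has at most $s$ steps. Thus $T<(r+1)(r+2)/2$ and $T<(r+1)s$, which gives
\begin{equation}\label{eq:rounds}
r\ge\max\{\sqrt{2T}-2,\ T/s-1\}.
\end{equation}

The primal gap is non-increasing and $g_k\ge h_k$, so Lemma~\ref{lem:round} yields
$$
H_j\ge H_{j+1}+\frac{H_{j+1}^2}{4\Gamma}.
$$
Moreover, $H_1\le\Gamma$. Indeed, if $\gamma_0=1$, smoothness gives $h_1\le h_0-g_0+\Gamma/2\le\Gamma/2$. If $\gamma_0<1$, then \eqref{eq:step} gives $h_0\le g_0<\Gamma$. The function $u\mapsto u+u^2$ is increasing on $[0,\infty)$, and
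$$
\frac2{j+8}+\frac4{(j+8)^2}\ge\frac2{j+7}.
$$
Induction on $H_j/(4\Gamma)$ therefore gives $H_j\le8\Gamma/(j+7)$ for $j\ge1$. Together with \eqref{eq:rounds}, this proves \eqref{eq:sublinear}.

In the strongly convex case, Lemmas~\ref{lem:round} and~\ref{lem:geometric} give $H_j\ge(1+\frac1{2\kappa})H_{j+1}$. Since $\kappa\ge1$, we have $\ln(1+\frac1{2\kappa})\ge\frac1{3\kappa}$, and \eqref{eq:linear} follows from \eqref{eq:rounds}.
\end{proof}

\section{Proofs for the lower bounds}\label{app:lower}

We define a convex quadratic function $F$ of non-negative weights $\vw$ that sum to $K$, and we follow PFW on it. At the end, we rescale the weights and turn the problem into a projection.

\subsection{The instance}

Set $\tau=1/K\le10^{-5}$. The $2n+6$ atoms are two \emph{reservoirs} $R_1,R_2$, two \emph{sinks} $P,Q$, and the \emph{slots} $U_0,\dots,U_n$ and $V_0,\dots,V_n$. We call $U_0,V_0$ the \emph{spare} slots and the others \emph{ordinary}. Let $w_U=\sum_jw_{U_j}$ and $w_V=\sum_jw_{V_j}$. Define
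$$
z=z_0-w_P+w_Q-4w_U+4w_V,\qquad
\xi=w_{R_2}-w_{R_1},\qquad
e=K-w_{R_1}-w_{R_2},
$$
where $z_0=(19.1+21\tau)/4\in[4.775,4.776]$. The objective is
$$
F(\vw)=\frac{z^2}2+10\tau\xi^2+\frac{\tau e^2}2-9(w_P+w_Q)+3w_U-5w_V
+\sum_{j=0}^n\big(\Pi_j(w_{U_j})+\Pi_j(w_{V_j})\big),
$$
with $\Pi_0(w)=\frac\tau{30}(w+\frac{w^2}2)$ and $\Pi_j(w)=\frac{w^2}{20}$ for $j\ge1$. Write $\pi_j=\Pi_j'$. The partial derivatives of $F$ are
\begin{align*}
G_{R_1}&=-\tau e-20\tau\xi, & G_P&=-z-9, & G_{U_j}&=-4z+3+\pi_j(w_{U_j}),\\
G_{R_2}&=-\tau e+20\tau\xi, & G_Q&=z-9, & G_{V_j}&=4z-5+\pi_j(w_{V_j}).
\end{align*}

PFW moves weight from an occupied atom with the largest derivative to an atom with the smallest derivative. Before clipping, the amount is the difference of the two derivatives divided by the curvature of $F$ along the transfer. After an interior step, the two derivatives are equal. The curvature is $1+21\tau$ between a reservoir and a sink. It is $64.2$ between ordinary slots of different groups, and at most $64.2$ for every pair of atoms.

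All slot weights will be at most $1$, so that $0\le\pi_j\le0.1$. A \emph{grain} is a weight in $[\tau,0.01]$ on an ordinary slot. Within one group, the derivatives differ only through $\pi_j$. Since $0<\tau/30\le\pi_0\le\tau/15<\tau/10$, they are strictly ordered as follows:
\begin{equation}\label{eq:order}
\text{empty ordinary slot}\ <\ \text{spare slot}\ <\ \text{grain}\ <\ \text{ordinary slot of weight}>0.99 .
\end{equation}
The argument below does not depend on which of several empty slots, or of several grains, is chosen.

\subsection{The run}

\paragraph{The first three steps}
We start with all the weight on $R_1$. Then $G_{R_2}=-20$, and all other derivatives exceed $-17$. The first step therefore moves weight to $R_2$. The difference of derivatives is $40$ and the curvature is $80\tau$, so the amount is $K/2$.

The reservoirs are now tied with derivative $0$. The objective and the current state are both symmetric in them, so we may assume that $R_1$ is chosen. The smallest derivative is $-4z_0+3=-(16.1+21\tau)$, attained at the ordinary $U$-slots. The curvature of this transfer is $16.1+21\tau$, so the second step moves exactly one unit to such a slot.

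Now $z=z_0-4$ and $e=\xi=1$. The occupied slot and $R_1$ have derivative $-21\tau$, while $G_{R_2}=19\tau$. The smallest derivative is $G_P\approx-9.78$. The third step thus moves less than $10$ units from $R_2$ to $P$.

\paragraph{Cycles}
We show that the run continues with $N$ cycles of four stages:
$$
\text{I: } U\to V,\qquad \text{II: } R_1\to Q,\qquad \text{III: } V\to U,\qquad \text{IV: } R_2\to P .
$$
Stages II and IV will be single steps, each moving between $9.8$ and $10.2$ units. Under this pattern, $w_U+w_V=1$ and $\xi=1+w_Q-w_P$. The definition of $z$ then gives
\begin{equation}\label{eq:xi}
\xi=z-z_0+1+4(w_U-w_V).
\end{equation}
We also have $e\le11+21N\le32N$, so each reservoir retains more than $K/4$ and its steps are interior. We will maintain $|\xi|\le20$, which implies
\begin{equation}\label{eq:reservoir}
|G_{R_1}|,\ |G_{R_2}|\le(32N+400)/K<0.01 .
\end{equation}
The remaining derivatives lie in the following ranges.

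\begin{center}
\begin{tabular}{cccccc}
\toprule
Stage & range of $z$ & $G_{U_j}$ & $G_{V_j}$ & $G_P$ & $G_Q$\\
\midrule
I & $[-9.1,-8.9]$ & $\ge38$ & $\le-40$ & $[-0.1,0.1]$ & $[-18.1,-17.9]$\\
II & $[-1.1,-0.9]$ & $\ge6$ & $[-9.4,-8.5]$ & $[-8.1,-7.9]$ & $[-10.1,-9.9]$\\
III & $[8.9,9]$ & $\le-32$ & $\ge30$ & $[-18,-17.9]$ & $[-0.1,0]$\\
IV & $[0.98,1.02]$ & $[-1.1,-0.8]$ & $[-1.1,-0.8]$ & $[-10.1,-9.9]$ & $[-8.1,-7.9]$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:cycle}
The run follows this pattern for cycles $k=1,\dots,N$. At the start of cycle $k$, we have $|z+9|\le0.01$, $|\xi|\le20$, and $w_U>0.99$. The grains have total weight less than $0.01$, and the slots are occupied as follows.
\begin{enumerate}
\item[(a)] If $k\le n+1$, one ordinary $U$-slot has weight $m_k>0.99$, and $k-1$ ordinary $V$-slots hold grains. All other slots are empty.
\item[(b)] If $k\ge n+2$, all $n$ ordinary $U$-slots hold grains, and the ordinary $V$-slots are empty.
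\end{enumerate}
In every cycle $k\ge n+1$, stage III contains $n$ swap steps.
\end{lemma}

\begin{proof}
After the third step we have $G_P=G_{R_2}$, so \eqref{eq:reservoir} gives $|z+9|\le0.01$. The stated conditions thus hold for $k=1$, with $m_1=1$. Assume that they hold at the start of cycle $k$.

\emph{Stage I.} While $z$ lies in the first row of the table and some $U$-slot is occupied, PFW moves weight from a $U$-slot to a $V$-slot. The amount before clipping is at least $78/64.2>1$, so the step is clipped. We apply \eqref{eq:order} in three cases.
\begin{itemize}
\item If $k\le n$, the weight $m_k$ moves to an empty ordinary $V$-slot.
\item If $k=n+1$, all ordinary $V$-slots hold grains, so $m_k$ moves to $V_0$.
\item If $k\ge n+2$, the $n$ grains move first, each to an empty ordinary $V$-slot. They raise $z$ by less than $0.08$ in total, so $z$ stays in the first row. The weight of $U_0$ then moves to $V_0$.
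\end{itemize}
In each case the $U$-slots are now empty, and $z$ has risen by an amount in $[7.92,8]$. Hence $z$ lies in the second row.

\emph{Stage II.} By \eqref{eq:xi}, we have $-9\le\xi<0$, so $G_{R_1}>G_{R_2}$. The $U$-slots are empty, so the table and \eqref{eq:reservoir} show that $R_1$ is the away atom and $Q$ is the FW atom. The amount moved is $(G_{R_1}-G_Q)/(1+21\tau)\in[9.8,10.2]$, and $|\xi|\le20$ is preserved.

Let $Z_k$ and $e_k$ be the values of $z$ and $e$ after this step. The equality $G_Q=G_{R_1}$ and \eqref{eq:xi} give
\begin{equation}\label{eq:turn}
Z_k-9=-\tau e_k-20\tau(Z_k-z_0-3).
\end{equation}
By \eqref{eq:reservoir}, $|Z_k-9|\le0.01$. The right-hand side of \eqref{eq:turn} is therefore negative, and $8.99\le Z_k<9$. For $k\ge2$, we have $e_k-e_{k-1}\ge19.6$. Subtracting two instances of \eqref{eq:turn} yields
\begin{equation}\label{eq:drift}
Z_{k-1}-Z_k=\frac{\tau(e_k-e_{k-1})}{1+20\tau}\ge19\tau .
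\end{equation}

\emph{Stage III for $k\le n$.} The third row and \eqref{eq:order} show that the away atom is the $V$-slot of weight $m_k$. The FW atom is an empty ordinary $U$-slot. The amount before clipping is
$$
m_{k+1}=\frac{8(Z_k-1)+m_k/10}{64.2}>0.99 .
$$
Set $d_k=m_k-m_{k+1}$. Since $m_1=1$ and $Z_1<9$, we have $d_1>0.1/64.2>\tau$. For $k\ge2$, \eqref{eq:drift} and induction give
$$
d_k=\frac{8(Z_{k-1}-Z_k)+d_{k-1}/10}{64.2}>\tau .
$$
The step is therefore interior and leaves the weight $d_k$ behind. We have $d_1+\dots+d_k=1-m_{k+1}<0.01$. Thus $d_k$ is a new grain, and (a) holds for $k+1$.

\emph{Stage III for $k\ge n+1$.} The ordinary $V$-slots hold $n$ grains of total weight $d<0.01$, and $V_0$ holds $1-d$. By \eqref{eq:order}, the grains are selected first, and each goes to an empty ordinary $U$-slot. They lower $z$ by less than $0.08$ in total, so $z$ stays in the third row. The amount before clipping is at least $62/64.2>0.01$, so these are $n$ swap steps.

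The next step moves weight from $V_0$ to $U_0$. Without clipping, the resulting value $x$ of $w_U$ solves
$$
8(Z_k-8x-1)+\pi_0(1-x)-\pi_0(x-d)=0 .
$$
Hence
$$
x=\frac{8(Z_k-1)+\tau(1+d)/30}{64+\tau/15}\in(0.99,1).
$$
The step is interior, and (b) holds for $k+1$.

\emph{Stage IV.} In both cases, stage III ends with an interior step between a $V$-slot and a $U$-slot. Their derivatives are equal, so $8|z-1|\le0.1$ and $z$ lies in the fourth row. Since $0.99<w_U\le1$, \eqref{eq:xi} gives $0<\xi\le2$. Thus $R_2$ is the away atom and $P$ is the FW atom. The step moves between $9.8$ and $10.2$ units and preserves $|\xi|\le20$. Afterwards $G_P=G_{R_2}$, so $|z+9|\le0.01$. This completes the induction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:cycle}, the $N$ cycles contain at least $n(N-n)\ge nN/2$ iterations. At their end, each reservoir holds more than $K/4$. Moving $K/4$ from $R_1$ to $Q$ and $K/4$ from $R_2$ to $P$ leaves $z$ and $\xi$ unchanged. It lowers $F$ by at least
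$$
\frac{9K}2-\frac{\tau K^2}2=4K .
$$
By monotonicity, $F-F^*\ge4K$ throughout the run. The initial value is $z_0^2/2+10K$, and $F^*\ge-9K$, so initially $F-F^*\le20K$.

Now set $\vl=\vw/K$ and consider $F(K\vl)/K^2$ on the probability simplex. Its primal gaps satisfy $h_t\ge4/K\ge h_0/5$ for $t\le nN/2$. Its quadratic part is $\frac12\norm{\mathbf B\vl}^2$ for a linear map $\mathbf B:\R^{2n+6}\to\R^{2n+5}$, with
$$
\norm{\mathbf B\vu}^2=\zeta^2+20\tau(u_{R_2}-u_{R_1})^2+\tau(u_{R_1}+u_{R_2})^2
+\frac\tau{30}(u_{U_0}^2+u_{V_0}^2)+\frac1{10}\sum_{j=1}^n(u_{U_j}^2+u_{V_j}^2).
$$
Here $\zeta=-u_P+u_Q-4\sum_ju_{U_j}+4\sum_ju_{V_j}$.

Suppose that the entries of $\vu$ sum to zero. Let $E$ be the sum of $|u_i|$ over the reservoirs and the slots. Then $|u_P+u_Q|\le E$ and $|u_Q-u_P|\le|\zeta|+4E$, so $\norm{\vu}_1\le|\zeta|+5E$. We also have $|u_{R_1}|+|u_{R_2}|\le|u_{R_2}-u_{R_1}|+|u_{R_1}+u_{R_2}|$. The Cauchy-Schwarz inequality gives
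\begin{equation}\label{eq:conditioning}
\norm{\vu}_1^2\le\Big(1+25\Big(\frac K{20}+K+60K+20n\Big)\Big)\norm{\mathbf B\vu}^2\le1600K\norm{\mathbf B\vu}^2 .
\end{equation}

Hence the columns of $\mathbf B$ are affinely independent. Let $\X$ be their convex hull. Every affine function of $\vl$ is an affine function of $\vx=\mathbf B\vl$, so the objective equals $\frac12\norm{\vx-\vy}^2$ up to a constant, for some $\vy$. PFW with exact line search is invariant under these changes of variables. For this objective, the short step with $L=1$ coincides with exact line search.

The squared edge lengths of $\X$ are the curvatures of the transfers, so $D^2\le64.2$. Two probability vectors with disjoint supports are at $\ell_1$-distance $2$. Therefore \eqref{eq:conditioning} gives $\delta^2\ge1/(400K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bounds follow from Theorem~\ref{thm:upper} with $s\le m$. For the lower bounds, the instance of Theorem~\ref{thm:lower} has $L=\mu=1$ and $\kappa\le26000K$. With $\varepsilon=3/K$, it also has $LD^2/\varepsilon\le22K$. Choose the largest $N$ with $26000\cdot10^5N\le R$, and set
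$$
n=\min\{\lfloor(m-6)/2\rfloor,\ \lfloor N/2\rfloor\}.
$$
For sufficiently large $R$, we have $n\ge1$ and $nN/2=\Omega(R\min\{m,R\})$. Neither target is reached within $nN/2$ iterations.
\end{proof}

\section{Proof for Sequential Minimal Optimization}\label{app:smo}

\begin{proof}[Proof of Theorem~\ref{thm:smo}]
Consider a window of $2m+1$ consecutive iterations with violations at least $g$. At iteration $k$, let $(i_k,j_k)$ be the selected pair, $G^k$ the gradient, and $\gamma_k$ the amount moved. Set $b_k=G^k_{i_k}-G^k_{j_k}$ and $\bar q_k=\bar q_{i_kj_k}$.

The maximal violating pair satisfies
\begin{equation}\label{eq:slope}
b_k\ge\frac g\Delta\sqrt{\bar q_k}.
\end{equation}
So does the second-order rule, because it maximizes $b_k/\sqrt{\bar q_k}$ for the same donor. Since $\gamma_k\le b_k/\bar q_k$, the step decreases $f$ by at least $\gamma_kb_k/2$. The total decrease over the window is therefore at least
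$$
\frac{g\Lambda}{2\Delta},\qquad\text{where }\Lambda=\sum_k\gamma_k\sqrt{\bar q_k}.
$$
It suffices to show that $\Lambda\ge g/\Delta$. Suppose not.

First, every step sends its donor to the lower bound or its receiver to the upper bound. Otherwise $\gamma_k\sqrt{\bar q_k}=b_k/\sqrt{\bar q_k}\ge g/\Delta$.

Second, every selected pair keeps its order throughout the window. By the Cauchy-Schwarz inequality for $\mathbf M$, step $k$ changes any difference $G_i-G_j$ by at most $\gamma_k\sqrt{\bar q_k}\sqrt{\bar q_{ij}}$. For any two iterations $k,l$ of the window, \eqref{eq:slope} thus gives
\begin{equation}\label{eq:downhill}
G^l_{i_k}-G^l_{j_k}\ge b_k-\Lambda\sqrt{\bar q_k}>0 .
\end{equation}

Third, an index that has been a donor is never a receiver later in the window. Let $i$ be the donor at iteration $l$. Suppose that some iteration $k\ge l$ has a receiver with $G^l_{j_k}\ge G^l_i$, and take the first such $k$. By \eqref{eq:downhill}, its donor satisfies $G^l_{i_k}>G^l_i$. By the choice of $i$, the variable $i_k$ was at its lower bound at iteration $l$. By the choice of $k$, it has received nothing since. It therefore cannot be a donor at iteration $k$, a contradiction. In particular, $i$ itself receives nothing after iteration $l$.

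Each variable thus first increases and then decreases. It is sent to its upper bound at most once and to its lower bound at most once. The window then has at most $2m$ steps, a contradiction. This proves the first assertion, and (i) follows by summing over consecutive windows.

For (ii) and (iii), let $\vb$ be an iterate with violation $g$ and primal gap $h>0$, and let $\vb^*$ be optimal. Coordinates with $\beta_i>\beta_i^*$ are above their lower bounds, and coordinates with $\beta_j<\beta_j^*$ are below their upper bounds. Convexity and $\sum_i(\beta_i-\beta_i^*)=0$ give
\begin{equation}\label{eq:smogap}
h\le\innp{G,\vb-\vb^*}\le\frac g2\norm{\vb-\vb^*}_1\le gB .
\end{equation}
Let $H_r$ be the primal gap after $r$ consecutive windows. Then
$$
H_r-H_{r+1}\ge\frac{H_{r+1}^2}{2\Delta^2B^2}.
$$
Consequently, at most $1+2\Delta^2B^2/(2^j\varepsilon)$ windows end with a primal gap in $(2^j\varepsilon,2^{j+1}\varepsilon]$. Summing over $0\le j<\lceil\log_2(h_0/\varepsilon)\rceil$ proves (ii).

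Under the growth condition, choose $\vb^*$ nearest to $\vb$ in \eqref{eq:smogap}. This gives $h\le\frac g2\sqrt{2h/\mu}$, that is, $g^2\ge2\mu h$. Hence $H_r\ge(1+\mu/\Delta^2)H_{r+1}$, which proves (iii).
\end{proof}

\end{document}
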